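\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\un}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\loss}[1]{\ell(s,#1)}
\newcommand{\ag}{\widehat{f}^{\,\mathrm{ag}}_{\cT}}
\newcommand{\that}{\widehat{t}}
\newcommand{\oracle}{\bE\Bigl[\min_{\lambda\in\Lambda}\loss{\cA_\lambda(D_{n_t})}\Bigr]}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{Theorem}[lemma]{Theorem}
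\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Definition}[lemma]{Definition}

\title{Optimal Remainder Terms for Aggregated Hold-Out\\ in Kernel Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aggregated hold-out (Agghoo) averages the predictors selected by the hold-out on several splits of the data.
For regularized kernel regression with a Lipschitz loss, Maillard, Arlot and Lerasle proved an oracle inequality that needs no bound on the response or on the predictors.
Its remainder grows when the smallest regularization parameter $\lambda_m$ decreases. We determine how fast it must grow.
Under their assumptions, we remove all logarithms from the terms involving $\lambda_m$ and show that the resulting terms are optimal.
When the same loss is used for training and validation, and also in all their examples, we obtain a polynomial improvement:
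for $\lambda_m=1/n$ and balanced splits, the remainder drops from $n^{-1/2}$ to $n^{-2/3}$, up to logarithms.
A lower bound, valid for any number of splits, shows that the exponent $2/3$ is optimal, already in median regression.
\end{abstract}

\section{Introduction}

The accuracy of a kernel method depends on a regularization parameter $\lambda$, which has to be chosen from the data.
The simplest way to do so is the hold-out: train one predictor for each $\lambda$ in a grid $\Lambda$ on $n_t$ observations, and keep the one that does best on the $n_v$ remaining observations \cite{AC}.
For bounded losses, under a variance condition, the selected predictor is almost as good as the best candidate, up to a remainder of order $\log|\Lambda|/n_v$ \cite{GKKW,Mas}.
This theory covers kernel estimators whose values are clipped to a known interval \cite{SC}.
Without clipping, the estimators can take very large values when $\lambda$ is small, possibly in a region that the validation sample does not visit.

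\paragraph{Aggregated hold-out (Agghoo)}
Agghoo repeats the hold-out on several splits and averages the selected predictors.
It was formalized by Maillard, Arlot and Lerasle \cite{MAL}, whose main theorem is an oracle inequality for unclipped kernel estimators with a convex Lipschitz loss.
Let $\lambda_m=\min\Lambda$. When $n_t$ and $n_v$ are of order $n$, their remainder is of order $n^{-1}+\lambda_m^{-1}n^{-3/2}$, up to logarithms.
For the natural choice $\lambda_m=1/n$ this is $n^{-1/2}$, which is larger than many nonparametric rates.
Maillard \cite{Mai} later treated sparse linear regression, assuming an inequality between the $L^\infty$ and $L^2$ norms of the predictors.
We know of no improvement of the kernel result, and of no lower bound on its remainder.

\paragraph{Contributions}
Theorem~\ref{thm_gen} uses the hypotheses of \cite{MAL} on the losses and on the distribution.
It removes every logarithm from the terms that depend on $\lambda_m$, as well as the restrictions on $|\Lambda|$ and $n_v$.

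Our main result is Theorem~\ref{thm_main}. It gains a power of $n$ when the training loss satisfies a variance bound.
This bound holds automatically if the training and validation losses coincide, and it holds in all the examples of \cite{MAL}.
The proof rests on a linear expansion of the whole regularization path, which needs no assumption on the design or on the spectrum of the kernel, and no smoothness of the loss.

Theorem~\ref{thm_low} gives lower bounds that match both results.
In particular, the rate $1/n$ of the bounded theory is false for $\lambda_m=1/n$.
The table shows the order of the remainder when $n_t\asymp n_v\asymp n$, $\lambda_m=n^{-\gamma}$ and the noise level is fixed, ignoring logarithms.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & $1/2\leq\gamma\leq1$ & $\gamma=1$ & $\gamma\geq1$\\ \hline
Upper bound of \cite{MAL} & $n^{\gamma-3/2}$ & $n^{-1/2}$ & $n^{\gamma-3/2}$\\
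Theorems~\ref{thm_main} (upper) and~\ref{thm_low}(b) (lower) & $n^{(2\gamma-4)/3}$ & $n^{-2/3}$ & $n^{\gamma-5/3}$
\end{tabular}
\end{center}

Section~\ref{sec_set} describes the setting, Section~\ref{sec_res} states the results, and Section~\ref{sec_disc} lists what remains open. All proofs are in the Appendix.

\section{Setting and Definitions}\label{sec_set}

We keep the framework of \cite{MAL}. Statement numbers from that article refer to its arXiv version of September 2019.

\subsection{Risk minimization}

The dataset $D_n=(\xi_i)_{1\leq i\leq n}$ consists of independent copies $\xi_i=(X_i,Y_i)$ of a pair $\xi=(X,Y)$ with distribution $P$ on $\cX\times\bR$.
We are given an \emph{evaluation loss} $g$ and a \emph{training loss} $c$, both measurable from $\bR^2$ to $\bR$.
Throughout, they are convex and $L$-Lipschitz in their first argument, and $g(0,Y)$, $c(0,Y)$ are integrable (which can be arranged by subtracting them).

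For $t:\cX\to\bR$, let $(g\circ t)(x,y)=g(t(x),y)$ and $\cL_g(t)=P(g\circ t)$, and define $\cL_c$ likewise.
We assume that $\cL_g$ has a finite minimum over measurable functions, attained at $s$. The excess risk and its conditional version are
\[
\loss{t}=\cL_g(t)-\cL_g(s)\,,\qquad \ell_X(u)=\bE[g(u,Y)\,|\,X]-\inf_{v\in\bR}\bE[g(v,Y)\,|\,X]\,.
\]
Thus $\ell_X(s(X))=0$ and $\loss{t}=\bE[\ell_X(t(X))]$.

\subsection{Kernel estimators, hold-out and Agghoo}

Let $K$ be a measurable positive-definite kernel with $\sup_xK(x,x)\leq\kappa$. Its reproducing kernel Hilbert space (RKHS) $(\cH,\|\cdot\|)$ is assumed separable.

\begin{Definition}[Regularized kernel estimator]
For $\lambda>0$ and a sample $D_{n_t}$ with empirical measure $P_{n_t}$, let
$\cA_\lambda(D_{n_t})=\argmin_{t\in\cH}\{P_{n_t}(c\circ t)+\lambda\|t\|^2\}$.
\end{Definition}

Fix a finite grid $\Lambda\subset(0,+\infty)$ and let $\lambda_m=\min\Lambda$.

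\begin{Definition}[Hold-out and Agghoo]
For $T\subset\{1,\dots,n\}$, let $D_n^T=(\xi_i)_{i\in T}$.
The hold-out predictor $\widehat f^{\,\mathrm{ho}}_T$ is a measurably chosen minimizer of $\sum_{i\notin T}g(t(X_i),Y_i)$ over $t\in\{\cA_\lambda(D_n^T):\lambda\in\Lambda\}$.
For a collection $\cT$ of such sets, the Agghoo predictor is $\ag=|\cT|^{-1}\sum_{T\in\cT}\widehat f^{\,\mathrm{ho}}_T$.
\end{Definition}

We always assume that, for some $n_t\in\{1,\dots,n-1\}$,
\begin{equation}\label{hypT}
\cT\text{ is independent of }D_n\qquad\text{and}\qquad|T|=n_t\text{ for all }T\in\cT\,,
\end{equation}
and we set $n_v=n-n_t$. The case $|\cT|=1$ is the hold-out, so all our results apply to it.

\section{Theoretical results}\label{sec_res}

\subsection{Agghoo in regularized kernel regression}

The following two hypotheses are those of \cite{MAL}.

\medskip\noindent
Hypothesis $Comp_C(g,c)$: $s$ also minimizes $\cL_c$, and $\cL_c(t)-\cL_c(s)\leq C\loss{t}$ for all $t$.

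\medskip\noindent
Hypothesis $SC_{\rho,\nu}$: almost surely, for all $u,v\in\bR$,
\[
\bE\bigl[(g(u,Y)-g(v,Y))^2\,|\,X\bigr]\leq\bigl[\rho\vee(\nu|u-v|)\bigr]\bigl[\ell_X(u)+\ell_X(v)\bigr]\,.
\]

Under these hypotheses, if $n_v\geq100$ and $3\leq|\Lambda|\leq\e^{\sqrt{n_v}}$, Theorem~4.3 of \cite{MAL} bounds $(1-\theta)\bE[\loss{\ag}]$, for $\theta\in(0,1]$, by
\begin{equation}\label{old}
(1+\theta)\oracle+\max\Bigl\{\frac{18\rho\,l}{\theta n_v},\ \frac{b_1l^2}{\theta^3\lambda_mn_v^2},\ \frac{b_2l^{3/2}}{\theta\lambda_mn_v\sqrt{n_t}}\Bigr\}\,,
\end{equation}
where $l=\log(n_v|\Lambda|)$ and $b_1,b_2$ depend on $\kappa,L,\nu,C$. Our first result sharpens this bound.

\begin{Theorem}\label{thm_gen}
Assume $Comp_C(g,c)$ and $SC_{\rho,\nu}$. Then, for any $\theta\in(0,1]$,
\begin{multline*}
(1-\theta)\bE\bigl[\loss{\ag}\bigr]\leq\oracle+b_0\frac{\rho\log\bigl(\e(|\Lambda|\wedge n_v)\bigr)}{\theta n_v}\\
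+b\Bigl[\frac1{\theta^3\lambda_mn_v^2}+\frac1{\theta\lambda_mn_v\sqrt{n_t}}\Bigr]\,,
\end{multline*}
where $b_0$ is an absolute constant and $b$ depends only on $\kappa,L,\nu,C$.
\end{Theorem}

Theorem~\ref{thm_gen} is proved in Appendix~\ref{app_gen}. The bound stays finite as $|\Lambda|\to\infty$, so the grid may be arbitrarily fine.

\subsection{A polynomial improvement}

Hypothesis $Comp_C(g,c)$ controls the mean of the training loss but says nothing about its fluctuations. The next hypothesis fills this gap.

\medskip\noindent
Hypothesis $TV_{\rho,\nu}$ (training variance): almost surely, for all $u\in\bR$,
\[
\bE\bigl[(c(u,Y)-c(s(X),Y))^2\,|\,X\bigr]\leq\bigl[\rho\vee(\nu|u-s(X)|)\bigr]\ell_X(u)\,.
\]
When $c=g$, it is the case $v=s(X)$ of $SC_{\rho,\nu}$, and $Comp_1(g,c)$ is trivial.
So for $c=g$ the following theorem assumes nothing more than \eqref{old} does.

\begin{Theorem}\label{thm_main}
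Assume $Comp_C(g,c)$, $SC_{\rho,\nu}$ and $TV_{\rho,\nu}$. Let $l_n=\log\bigl(\e(|\Lambda|\wedge n)\bigr)$. Then, for any $\theta\in(0,1]$,
\begin{multline*}
(1-\theta)\bE\bigl[\loss{\ag}\bigr]\leq\oracle+b_0\frac{\rho\,l_n}{\theta n_v}\\
+b\Biggl[\frac1{\theta^3\lambda_mn_v^2}+\frac{l_n\log n}{\theta\lambda_mn_vn_t}
+\frac{l_n^{4/3}}{\theta^{5/3}\lambda_m^{2/3}n_v^{4/3}}\Bigl(\rho+\frac{\log n}{\lambda_mn_t}\Bigr)^{1/3}\Biggr]\,,
\end{multline*}
where $b_0$ is an absolute constant and $b$ depends only on $\kappa,L,\nu,C$.
\end{Theorem}

Theorem~\ref{thm_main} is proved in Appendix~\ref{app_main}. The idea is the following.
The proof of \eqref{old} bounds the distance between two good candidates in supremum norm by their distance in $\cH$, which can be of order $1/(\lambda_m\sqrt{n_t})$.
We show that this distance is mostly due to the fitting of individual observations.
That part of the estimator is an explicit sum of independent centered terms, which is small at any fixed point. What remains is much smaller in $\cH$ (Proposition~\ref{prop_exp}).

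For the absolute loss, the noise condition of \cite[Proposition~4.2]{MAL} gives $TV_{\rho,\nu}$ at no extra cost.

\begin{proposition}\label{prop_sc}
Let $g(u,y)=|u-y|$, let $c$ be $1$-Lipschitz, and let $F_x$ be the distribution function of $Y$ given $X=x$.
Assume that, for some $a_0,d_0>0$ and all $x,u$,
\begin{equation}\label{noise}
|F_x(u)-1/2|\geq a_0\bigl(|u-s(x)|\wedge d_0\bigr)\,.
\end{equation}
Then $SC_{\rho,\nu}$ and $TV_{\rho,\nu}$ hold with $\rho=2/a_0$ and $\nu=2/(a_0d_0)$.
\end{proposition}

Let $c_\varepsilon(u,y)=(|u-y|-\varepsilon)_+$ be Vapnik's loss, so that $c_0$ is the absolute loss.

\begin{corollary}[Median regression and $\varepsilon$-regression]\label{cor}
Let $g=c_0$. Assume either that $c=c_0$ and \eqref{noise} holds, or that $c=c_\varepsilon$ and all conditional laws of $Y$ have a symmetric unimodal density, with interquartile range at most $\sigma$.
If $n_t\wedge n_v\geq\delta n$ and $\lambda_m\geq1/n$, then for any $\theta\in(0,1]$,
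\[
(1-\theta)\bE\bigl[\loss{\ag}\bigr]\leq\oracle+\frac{b\,(\log n)^{5/3}}{\theta^3n^{2/3}}\,,
\]
where $b$ depends only on $\kappa$, $\delta$ and on $(a_0,d_0)$ or $\sigma$.
\end{corollary}

Both statements are proved in Appendix~\ref{app_cor}.
In \cite{MAL}, the remainder for $\lambda_m\asymp1/n$ is compared with the rate $n^{-2\alpha/(2\alpha+d)}$ obtained in \cite{ES} for smoothness $\alpha$ in dimension $d$; it is negligible when $\alpha<d/2$.
The remainder of Corollary~\ref{cor} is negligible when $\alpha<d$.

\subsection{Lower bounds}

The terms that depend on $\lambda_m$ cannot be reduced, even at the price of an arbitrarily large constant in front of the oracle risk.

\begin{Theorem}\label{thm_low}
For any $A\geq1$ there are $\eta>0$ and $n_0$ with the following property.
Let $\lambda_m>0$, $\rho\geq0$, $n_t\geq n_0$ and $n_v\geq100$.
In each case below, there exist losses, a kernel, a distribution and a three-point grid with minimum $\lambda_m$, satisfying $Comp_1(g,c)$ and $SC_{\rho,8}$ with $L=1$ and $\kappa=2$, such that
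\[
\bE\bigl[\loss{\ag}\bigr]\geq A\,\oracle+\eta\cR
\]
for every $\cT$ satisfying \eqref{hypT} and every way of breaking ties.
\begin{itemize}
\item[(a)] $\displaystyle\cR=\frac1{\lambda_mn_v^2}+\frac1{\lambda_mn_v\sqrt{n_t}}$.
\item[(b)] $n_v\leq n_t$, $c=g=c_\varepsilon$ for some $\varepsilon\geq0$, and
\[
\cR=\frac1{\lambda_mn_v^2}+\min\Biggl\{\frac1{\lambda_m^{2/3}n_v^{4/3}}\Bigl(\rho+\frac1{\lambda_mn_t}\Bigr)^{1/3},\ \frac1{\lambda_mn_v\sqrt{n_t}}\Biggr\}\,.
\]
If $\rho\lambda_mn_t\geq4$, one can take $\varepsilon=0$, that is, median regression.
\end{itemize}
\end{Theorem}

Theorem~\ref{thm_low} is proved in Appendix~\ref{app_low}. Fix $\theta$.
By part (a), the last two terms of Theorem~\ref{thm_gen} are optimal up to constants; hence Theorem~\ref{thm_main} would be false without $TV_{\rho,\nu}$.
By part (b), when $c=g$ and $n_v\leq n_t$, the better of Theorems~\ref{thm_gen} and~\ref{thm_main} is optimal up to logarithms, for all $\lambda_m$ and $\rho$.
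Here we set aside the first term, of order $\rho/n_v$, which also appears for bounded predictors.
If moreover $|\Lambda|$ is bounded and $\rho\lambda_mn_t\geq\log n$, the two bounds match up to constants.

\section{Discussion}\label{sec_disc}

Leaving kernel estimators unclipped has a real cost for the hold-out, but a smaller one than \eqref{old} suggests.
In the worst case, aggregating more splits does not reduce it, since Theorem~\ref{thm_low} holds for every $\cT$.

Some questions remain open. We do not know whether the logarithms in Theorem~\ref{thm_main} are needed, and we have proved its optimality only for $n_v\leq n_t$.
We have not tracked the constant $b_0$, whereas \eqref{old} has the explicit constant $18$.
The lower bounds use kernels built for the purpose, so a specific kernel, such as the Gaussian one, may allow a smaller remainder.
Finally, as in \cite{MAL}, the oracle is trained on $n_t$ observations rather than $n$.

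\appendix

\section{General lemmas}

In Appendices A to C we take $\kappa=L=1$.
This is no loss of generality: dividing $g,c$ by $L$ and $K$ by $\kappa$ turns $(\ell,\rho,\nu,\lambda)$ into $(\ell/L,\rho/L,\nu/L,\lambda/(\kappa L))$ and leaves the predictors unchanged.
Thus $\|t\|_\infty\leq\|t\|$ on $\cH$. We may also assume that $\nu,C\geq1$ and, letting $\rho\downarrow0$ at the end, that $\rho>0$.
The symbol $\lesssim$ hides an absolute constant, and $\lesssim_*$ a constant depending only on $\nu$ and $C$.

Let $P_{n_v}$ be the empirical measure of a validation sample independent of $D_{n_t}$. Write
\[
\that_\lambda=\cA_\lambda(D_{n_t})\,,\qquad\tau_\lambda=\frac1{2\lambda n_t}\,,\qquad\tau=\tau_{\lambda_m}\,,\qquad
\cF_r=\{\that_\lambda:\lambda\in\Lambda,\ \loss{\that_\lambda}\leq r\}\,,
\]
and let $\that_*$ be a candidate with the smallest excess risk. For $\cX_0\subset\cX$, let
\[
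Z_r(\cX_0)=\max_{t\in\cF_r}(P-P_{n_v})\bigl[(g\circ t-g\circ\that_*)\un_{\cX_0}\bigr]\,,\qquad Z_r=Z_r(\cX)\,,
\]
with the value $0$ if $\cF_r$ is empty. We start with a standard peeling step \cite{Mas}.

\begin{lemma}\label{lem_peel}
Let $r_0>0$ and $r_j=2^jr_0$. Then
\[
(1-\theta)\bE[\loss{\ag}]\leq\bE[\loss{\that_*}]+\theta r_0+\sum_{j\geq0}\bE\bigl[(Z_{r_j}-\theta r_j/2)_+\bigr]\,.
\]
\end{lemma}
\begin{proof}
By convexity of the risk and \eqref{hypT}, it is enough to treat the hold-out predictor $\that$ of one split.
Let $j$ be the smallest index such that $\that\in\cF_{r_j}$.
Since $P_{n_v}(g\circ\that)\leq P_{n_v}(g\circ\that_*)$, we have $\loss{\that}\leq\loss{\that_*}+Z_{r_j}$.
Subtract from this the inequality $\theta\loss{\that}\geq\theta(r_j-r_0)/2$.
\end{proof}

The first inequality below is \cite[Lemma~B.4]{MAL}.

\begin{lemma}\label{lem_path}
If $\lambda\leq\mu$, then $\|\that_\lambda-\that_\mu\|^2\leq\|\that_\lambda\|^2-\|\that_\mu\|^2$. Moreover $\|\that_\lambda\|\leq\tau_\lambda n_t$.
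\end{lemma}
\begin{proof}
By strong convexity, for all $t\in\cH$,
\begin{equation}\label{strong}
\lambda\bigl(\|\that_\lambda\|^2-\|t\|^2+\|t-\that_\lambda\|^2\bigr)\leq P_{n_t}(c\circ t-c\circ\that_\lambda)\,.
\end{equation}
Taking $t=0$ gives the second claim. Taking $t=\that_\mu$ and adding the same inequality with $\lambda,\mu$ exchanged gives
$(\lambda+\mu)\|\that_\lambda-\that_\mu\|^2\leq(\mu-\lambda)(\|\that_\lambda\|^2-\|\that_\mu\|^2)$.
\end{proof}

Lemma~\ref{lem_path} shows that the path has small covering numbers. This allows us to use chaining in place of a union bound over $\Lambda$.

\begin{lemma}\label{lem_chain}
Assume $SC_{\rho,\nu}$. Let $\cX_0$ and $0<B\leq R$ depend only on $D_{n_t}$, and suppose that
$\sup_{\cX_0}|t-t'|\leq B$ and $\|t\|^2-\|t'\|^2\leq R^2$ for all $t,t'\in\cF_r$. Let
\[
v=\frac1{n_v}\Bigl[\rho\log\Bigl(\e\Bigl(|\Lambda|\wedge\frac{n_vR}B\Bigr)\Bigr)+\nu B\log\Bigl(\e\Bigl(|\Lambda|\wedge\frac RB\Bigr)\Bigr)\Bigr]\,.
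\]
Then, for $p\in\{2,4\}$, $\ \bE\bigl[(Z_r(\cX_0)-\theta r/2)_+\,|\,D_{n_t}\bigr]\lesssim\theta r\bigl(v/(\theta^2r)\bigr)^p$.
\end{lemma}
\begin{proof}
We condition on $D_{n_t}$, assume that $\cF_r$ is nonempty, and measure distances by the supremum over $\cX_0$.
Let $t,t'\in\cF_r$ be at distance at most $\varepsilon$, and $f=(g\circ t-g\circ t')\un_{\cX_0}$.
Then $|f|\leq\varepsilon$ and $Pf^2\leq2r(\rho\vee\nu\varepsilon)$.
By Bernstein's inequality \cite{BLM}, with probability at least $1-\e^{-y}$,
\begin{equation}\label{bern}
(P-P_{n_v})f\leq2\sqrt{ru}+u\,,\qquad u=(\rho\vee\nu\varepsilon)y/n_v\,.
\end{equation}

Let $\varepsilon_k=2^{-k}B$. Cut the range of $\|t\|^2$ on $\cF_r$ into intervals of length $\varepsilon_k^2$.
By Lemma~\ref{lem_path}, this yields maps $\pi_k:\cF_r\to\cF_r$ that move points by at most $\varepsilon_k$ and take at most $N_k=|\Lambda|\wedge(1+4^kR^2/B^2)$ values. We can take $\pi_0\equiv\that_*$.
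Let $k_1\geq0$ be the first index with $\nu\varepsilon_{k_1}\leq\rho$, and $k_2=k_1+\lceil\log_2n_v\rceil$.
Note that $\rho k_1\leq\nu B$ and $\varepsilon_{k_2}\leq\rho/n_v$.
We join $\that_*$ to $t$ along $\pi_0t,\pi_1t,\dots,\pi_{k_1}t,\pi_{k_2}t,t$. Fix $x\geq0$.
\begin{itemize}
\item For $1\leq k\leq k_1$, the links $(\pi_{k-1}t,\pi_kt)$ have length at most $3\varepsilon_k$, and $\rho\leq2\nu\varepsilon_k$.
Apply \eqref{bern} with $y=x+k+1+2\log N_k$. Then $u\lesssim k2^{-k}v(1+x)$.
\item The links $(\pi_{k_1}t,\pi_{k_2}t)$ have length at most $2\rho/\nu$. Apply \eqref{bern} with $y=x+1+2\log N_{k_2}$.
Since $\log N_{k_2}\lesssim k_1+\log(\e(|\Lambda|\wedge n_vR/B))$, we get $u\lesssim v(1+x)$.
\item The last link always contributes at most $2\varepsilon_{k_2}\leq2v$.
\end{itemize}
The failure probabilities sum to at most $\e^{-x}$. So, with probability at least $1-\e^{-x}$ and for absolute constants $C_0,C_1$,
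\[
Z_r(\cX_0)\leq C_0\bigl(\sqrt{rv(1+x)}+v(1+x)\bigr)\leq\frac{\theta r}4+\frac{C_1v(1+x)}\theta\,.
\]
Integrate this tail bound, using $(a-a')_+\leq a^p/a'^{\,p-1}$ with $a'=\theta r/4$.
\end{proof}

\section{RKHS regression: proof of Theorem~\ref{thm_gen}}\label{app_gen}

The next lemma adapts \cite[Claim~B.6.2]{MAL}. We localize around a single function instead of one per grid point, which removes the dependence on $|\Lambda|$.

\begin{lemma}\label{lem_norm}
Assume $Comp_C(g,c)$. There is a $D_{n_t}$-measurable $\widehat y\geq0$ with $\bE[\widehat y^{\,2}]\lesssim\tau^2$ such that, for all $r>0$ and $t\in\cF_r$,
\[
0\leq\|\that_{\lambda_m}\|^2-\|t\|^2\leq(Cr+3\widehat y)/\lambda_m\,.
\]
\end{lemma}
\begin{proof}
Let $s_m$ minimize $P(c\circ t)+\lambda_m\|t\|^2$ over $\cH$. Set $\Gamma(t)=(P_{n_t}-P)(c\circ t-c\circ s_m)$ and
\[
\widehat y=\sup_{t\in\cH}\Bigl\{|\Gamma(t)|-\frac{\lambda_m}8\|t-s_m\|^2\Bigr\}\,,\qquad\Gamma_a=\sup_{\|t-s_m\|\leq a}|\Gamma(t)|\,.
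\]
Symmetrization and contraction give $\bE[\Gamma_a]\leq4a/\sqrt{n_t}$, and the bounded differences inequality then gives $\|\Gamma_a\|_{L^6}\lesssim a/\sqrt{n_t}$ \cite{BLM}.
With $a_k=2^k/(\lambda_m\sqrt{n_t})$,
\[
\widehat y\leq\Gamma_{a_0}+\sum_{k\geq1}\Bigl(\Gamma_{a_k}-\frac{\lambda_ma_k^2}{32}\Bigr)_+\leq\Gamma_{a_0}+\sum_{k\geq1}\frac{32^2\,\Gamma_{a_k}^3}{\lambda_m^2a_k^4}\,.
\]
The $k$-th term has $L^2$ norm $\lesssim2^{-k}\tau$, so $\bE[\widehat y^{\,2}]\lesssim\tau^2$.

Let $d=\|\that_{\lambda_m}-s_m\|$. Adding \eqref{strong} and its population version gives $2\lambda_md^2\leq-\Gamma(\that_{\lambda_m})\leq\widehat y+\lambda_md^2/8$, hence $\lambda_md^2\leq\widehat y$.
For $t\in\cF_r$, by $Comp_C(g,c)$,
\[
P_{n_t}(c\circ t-c\circ\that_{\lambda_m})\leq Cr+\Gamma(t)-\Gamma(\that_{\lambda_m})\leq Cr+2\widehat y+\frac{\lambda_m}8\bigl(3d^2+2\|t-\that_{\lambda_m}\|^2\bigr)\,.
\]
Inserting this in \eqref{strong} gives the upper bound. The lower bound follows from Lemma~\ref{lem_path}.
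\end{proof}

We now prove Theorem~\ref{thm_gen}. By Lemmas~\ref{lem_path} and~\ref{lem_norm}, Lemma~\ref{lem_chain} applies with $\cX_0=\cX$ and $B^2=R^2=(Cr+3\widehat y)/\lambda_m$. With $p=4$ it gives
\begin{equation}\label{level}
\bE\bigl[(Z_r-\theta r/2)_+\bigr]\lesssim\theta r\Biggl[\Bigl(\frac{\rho\log(\e(|\Lambda|\wedge n_v))}{\theta^2n_vr}\Bigr)^4+\frac{\nu^4(C^2r^2+\tau^2)}{\theta^8\lambda_m^2n_v^4r^4}\Biggr]\,.
\end{equation}
Let $\theta r_0$ be the remainder in Theorem~\ref{thm_gen}, computed with $b_0=1$ and $b=\nu^2C$.
At $r=r_j$ the bracket in \eqref{level} is $\lesssim4^{-j}$. Hence the series in Lemma~\ref{lem_peel} is $\lesssim\theta r_0$. \qed

\section{RKHS regression: proof of Theorem~\ref{thm_main}}\label{app_main}

In this appendix the hypotheses of Theorem~\ref{thm_main} are in force. Write $N=n_t$ and $\rho_1=\rho+8\tau\log n$, so that $\rho_1\geq\tau$. The main step is the following expansion.

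\begin{proposition}\label{prop_exp}
Let $\tau/n_v\leq r\leq\tau^2/\rho_1$. There exist a deterministic $t_0\in\cH$, and $D_{n_t}$-measurable $h_\lambda\in\cH$ and $W\geq0$, such that
\[
\|\that_\lambda-t_0+h_\lambda\|^2\leq W\quad\text{whenever }\loss{\that_\lambda}\leq r\,,\qquad\bE[W]\lesssim_*\frac{\sqrt{\rho_1r}}{\lambda_m}\,,
\]
and such that $h^*=\max_{\lambda\in\Lambda}|h_\lambda|$ satisfies $\bE[\exp(h^*(x)/(2\tau))]\leq3$ for every $x\in\cX$.
\end{proposition}

We prove it by comparing $\that_\lambda$ with a competitor that fits each observation separately, without changing its values at the other observations.
The use of proximal maps to describe the effect of one observation goes back to the leave-one-out analysis of high-dimensional M-estimators under random-matrix assumptions \cite{EK}.
The cancellation of cross terms in Lemma~\ref{lem_mom} is the usual second-moment argument of algorithmic stability \cite{FV,BKZ}.

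\subsection{Preliminary results}

The set $\mathcal C_r=\{t\in\cH:\loss t\leq r\}$ is closed and convex, and we may assume it is nonempty. Let $t_0$ be its element of minimal norm. Then
\begin{equation}\label{proj}
\|t\|^2\geq\|t_0\|^2+\|t-t_0\|^2\qquad\text{for all }t\in\mathcal C_r\,.
\end{equation}

By $Comp_C(g,c)$, $s(X)$ almost surely minimizes $\bE[c(\cdot,Y)\,|\,X]$.
The left and right derivatives of $c(\cdot,Y)$ at $s(X)$ therefore have conditional means that are respectively nonpositive and nonnegative.
A convex combination of the two, with weights depending on $x$, gives a subgradient $\psi(z)$ of $c(\cdot,y)$ at $s(x)$, where $z=(x,y)$, such that $\bE[\psi(\xi)\,|\,X]=0$. Let
\[
w=|\psi|\leq1\,,\qquad G(u,z)=c(u,y)-c(s(x),y)-\psi(z)(u-s(x))\,,\qquad\omega(u)=\frac{u^2}{\rho_1+|u|}\,.
\]
We have $0\leq G(u,z)\leq2|u-s(x)|$, and $\bE[G(t(X),\xi)]=\cL_c(t)-\cL_c(s)\leq Cr$ for $t\in\mathcal C_r$.

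\begin{lemma}\label{lem_cal}
For $t\in\mathcal C_r$ and $\Delta=t-t_0$, we have $P[w^2\omega(\Delta)]\lesssim_*r$.
\end{lemma}
\begin{proof}
Write $s$ for $s(X)$. Since $\psi\cdot(u-s)=c(u,Y)-c(s,Y)-G(u,\xi)$, hypothesis $TV_{\rho,\nu}$ gives
\[
\bE[w^2|X]\,(u-s)^2\leq2\bigl(\rho\vee\nu|u-s|\bigr)\ell_X(u)+4|u-s|\,\bE[G(u,\xi)|X]\,.
\]
Divide by $\rho_1+|u-s|$, take $u=t(X)$ and integrate: $P[w^2\omega(t-s)]\leq(2\nu+4C)r$. The same holds for $t_0$.
Finally, $\omega$ is even and convex with $\omega(2u)\leq4\omega(u)$, so $\omega(u-u')\leq2\omega(u)+2\omega(u')$.
\end{proof}

We now change the metric of $\cH$. Let $M=\tau/\sqrt{\rho_1r}$. The assumptions on $r$ give
\begin{equation}\label{M}
1\leq M\leq\sqrt{n_v}\,,\qquad Mr\leq\sqrt{\rho_1r}\,,\qquad
\frac{\tau^2N}M=MN\rho_1r=\tau N\sqrt{\rho_1r}=\frac{\sqrt{\rho_1r}}{2\lambda_m}\,.
\end{equation}
Define a bounded self-adjoint operator $Q\geq I$ on $\cH$ by
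$\langle Qf,f'\rangle=\langle f,f'\rangle+MN\,P[w^2ff']$.
Let $\varphi(x)=Q^{-1/2}K(x,\cdot)$ and $\chi(x)=\|\varphi(x)\|^2\leq1$. Since $\langle f,\varphi(x)\rangle=(Q^{-1/2}f)(x)$,
\begin{equation}\label{cov}
P\bigl[w^2\langle f,\varphi\rangle^2\bigr]\leq\frac{\|f\|^2}{MN}\qquad\text{for all }f\in\cH\,.
\end{equation}
Finally, let $\iota=\un_{w>M^{-1/2}}$. For a function $a$ on $\cX\times\bR$, we write $a'=\iota a$.

\begin{lemma}\label{lem_one}
There are deterministic measurable functions $a_\lambda$ on $\cX\times\bR$ with
\[
|a_\lambda|\leq\tau_\lambda w\,,\qquad|a_\lambda-a_\mu|\leq|\tau_\lambda-\tau_\mu|\,w\,,\qquad a_\lambda=\tau_\lambda\psi\ \text{ where }\iota=0\,,
\]
and such that, for all $z=(x,y)$, $u\in\bR$ and $\chi'\in[0,\chi(x)]$, with $u_0=t_0(x)$,
\begin{equation}\label{one}
\tau_\lambda\bigl[c(u_0-a'_\lambda\chi',y)-c(u,y)\bigr]\leq\tau G(u_0,z)-a_\lambda(u-u_0)-(a'_\lambda)^2\chi'+\tau^2w^2(\chi-\chi')\,.
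\end{equation}
\end{lemma}
\begin{proof}
Fix $z$ and omit it from the notation. If $\iota=0$, then \eqref{one} follows from
$c(u_0)-c(u)=G(u_0)-G(u)-\psi\cdot(u-u_0)$.

Suppose that $\iota=1$. Let $\bar c$ be the function that equals $c$ at $s(x)$ and whose derivative is that of $c$ truncated to $[-w,w]$.
It is convex and $w$-Lipschitz. Since $\psi\in[-w,w]$ is a subgradient of $c$ at $s(x)$, we have $0\leq c-\bar c\leq G$.
If $\chi>0$, let
\[
u_\lambda=\argmin_{v\in\bR}\bigl\{\tau_\lambda\chi\,\bar c(v)+(v-u_0)^2/2\bigr\}\,,\qquad a_\lambda=(u_0-u_\lambda)/\chi\,.
\]
If $\chi=0$, let $u_\lambda=u_0$ and let $a_\lambda/\tau_\lambda$ be the right derivative of $\bar c$ at $u_0$.
In both cases $a_\lambda/\tau_\lambda$ is a subgradient of $\bar c$ at $u_\lambda=u_0-a_\lambda\chi$, so $|a_\lambda|\leq\tau_\lambda w$.
The proximal map of $\tau_\mu\chi\bar c$ is $1$-Lipschitz, and it sends $u_0$ to $u_\mu$ and $u_0-(1-\tau_\mu/\tau_\lambda)\chi a_\lambda$ to $u_\lambda$.
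This gives the bound on $|a_\lambda-a_\mu|$, which is obvious when $\chi=0$.

The subgradient inequality gives
\[
\tau_\lambda c(u)\geq\tau_\lambda\bar c(u)\geq\tau_\lambda\bar c(u_\lambda)+a_\lambda(u-u_0)+a_\lambda^2\chi\,.
\]
The point $u'=u_0-a_\lambda\chi'$ lies between $u_0$ and $u_\lambda$.
On that interval the derivative of $\bar c$ has the sign of $a_\lambda$, so $c-\bar c$ does not increase when moving from $u_0$ to $u_\lambda$.
Hence $(c-\bar c)(u')\leq G(u_0)$, and
\[
c(u')\leq G(u_0)+\bar c(u_\lambda)+w|a_\lambda|(\chi-\chi')\,.
\]
Combining the last two displays with $\chi'\leq\chi$ and $\tau_\lambda\leq\tau$ proves \eqref{one}.
\end{proof}

\subsection{A deterministic inequality}

A subscript $i\leq N$ denotes evaluation at the $i$-th training observation.
Let $\Pi_i$ be the orthogonal projection onto the span of $Q^{-1/2}t_0$ and the $\varphi_j$, $j\neq i$.
It has rank at most $N$ and is independent of $\xi_i$. For a bounded function $a$, define the following elements of $\cH$, all linear in $a$:
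\[
U=\sum_ia_i\varphi_i\,,\qquad\bar U=NP[a\varphi]\,,\qquad V=\sum_ia'_i(I-\Pi_i)\varphi_i\,,\qquad h=Q^{-1/2}(U-\bar U)\,.
\]
We let $h_\lambda$ be the function $h$ associated with $a=a_\lambda$.

\begin{lemma}\label{lem_det}
Suppose that $\that_\lambda\in\mathcal C_r$. With $\Delta=\that_\lambda-t_0$ and $a=a_\lambda$,
\begin{align}
\tfrac12\|\Delta+h\|^2\leq{}&\tfrac12\|U-V-\bar U\|^2+|\langle\bar U,V\rangle|+\tau^2\sum_iw_i^2\|\Pi_i\varphi_i\|^2+\tau\sum_iG(t_0(X_i),\xi_i)\notag\\
&+N\bigl|P[a\Delta]\bigr|-MN\,P\bigl[w^2(h\Delta+h^2/2)\bigr]\,.\label{det}
\end{align}
\end{lemma}
\begin{proof}
Let $\chi'_i=\|(I-\Pi_i)\varphi_i\|^2=\chi_i-\|\Pi_i\varphi_i\|^2$ and $t_1=t_0-Q^{-1/2}V$. By the definition of $\Pi_i$,
\[
t_1(X_i)=t_0(X_i)-a'_i\chi'_i\,,\qquad\|t_1\|^2\leq\|t_0\|^2+\|V\|^2\,,\qquad\langle U,V\rangle=\sum_i(a'_i)^2\chi'_i\,.
\]
The estimator $\that_\lambda$ minimizes $\frac12\|t\|^2+\tau_\lambda\sum_ic(t(X_i),Y_i)$.
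Compare it with $t_1$, using \eqref{proj} for the norm and \eqref{one} for each loss.
If $S$ denotes the sum of the third and fourth terms in \eqref{det}, we get
\[
\tfrac12\|\Delta\|^2\leq\tfrac12\|V\|^2-\langle U,V\rangle-\sum_ia_i\Delta(X_i)+S\,.
\]
By the definitions of $Q$ and $h$,
\begin{align*}
\sum_ia_i\Delta(X_i)&=NP[a\Delta]+\langle Qh,\Delta\rangle=NP[a\Delta]+\langle h,\Delta\rangle+MN\,P[w^2h\Delta]\,,\\
\|h\|^2&=\|U-\bar U\|^2-MN\,P[w^2h^2]\,.
\end{align*}
Add $\langle h,\Delta\rangle+\frac12\|h\|^2$ to both sides of the inequality, and conclude with the identity
\[
\tfrac12\|V\|^2-\langle U,V\rangle+\tfrac12\|U-\bar U\|^2=\tfrac12\|U-V-\bar U\|^2-\langle\bar U,V\rangle\,.\qedhere
\]
\end{proof}

\subsection{Control of the random terms}

\begin{lemma}\label{lem_mom}
Let $a$ be deterministic with $|a|\leq\delta w$, where $\delta>0$. Then, for any $x\in\cX$,
\begin{gather*}
\bE\|U-V-\bar U\|^2\leq\frac{16\delta^2N}M\,,\qquad
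\bE\sum_iw_i\bigl|\langle(I-\Pi_i)\bar U,\varphi_i\rangle\bigr|\leq\frac{\delta N}M\,,\qquad
\bE\,\e^{|h(x)|/(2\delta)}\leq3\,.
\end{gather*}
The same bounds hold with $\delta=\tau$ for $a=a_\lambda$, with a maximum over $\lambda\in\Lambda$ inside the expectations.
\end{lemma}
\begin{proof}
By \eqref{cov}, both $\|P[a\varphi]\|$ and $\|P[a'\varphi]\|$ are at most $\delta/\sqrt{MN}$.
Summing \eqref{cov} over an orthonormal basis also shows that, for a projection $\Pi$ of rank at most $k$ independent of $\xi_i$,
\begin{equation}\label{rank}
\bE\bigl[w_i^2\|\Pi\varphi_i\|^2\bigr]\leq\frac k{MN}\,.
\end{equation}
The centered vector $\zeta_i=a'_i\varphi_i-P[a'\varphi]$ therefore satisfies $\bE\|\Pi\zeta_i\|^2\leq\delta^2k/(MN)$. We have
\[
U-V-\bar U=\sum_i\Pi_i\zeta_i-\sum_i(I-\Pi_i)P[a'\varphi]+\sum_i\bigl((a_i-a'_i)\varphi_i-P[(a-a')\varphi]\bigr)\,.
\]
The second sum has norm at most $\delta\sqrt{N/M}$.
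The third has independent centered terms and $|a-a'|\leq\delta M^{-1/2}$, so its second moment is at most $\delta^2N/M$.
In the first sum, $\bE\|\Pi_i\zeta_i\|^2\leq\delta^2/M$.
For $i\neq j$, let $\Pi_{ij}$ be defined like $\Pi_i$, omitting both $\varphi_i$ and $\varphi_j$.
Integrating first over $\xi_i$ or over $\xi_j$ shows that $\langle\Pi_i\zeta_i,\Pi_{ij}\zeta_j\rangle$, $\langle\Pi_{ij}\zeta_i,\Pi_j\zeta_j\rangle$ and $\langle\Pi_{ij}\zeta_i,\Pi_{ij}\zeta_j\rangle$ have mean zero. Hence
\[
\bE\langle\Pi_i\zeta_i,\Pi_j\zeta_j\rangle=\bE\bigl\langle(\Pi_i-\Pi_{ij})\zeta_i,(\Pi_j-\Pi_{ij})\zeta_j\bigr\rangle\leq\frac{\delta^2}{MN}\,,
\]
because $\Pi_i-\Pi_{ij}$ is a projection of rank at most one, independent of $\xi_i$.
So the first sum has second moment at most $2\delta^2N/M$, and the first bound follows.

By \eqref{cov}, applied conditionally on $\Pi_i$, each term in the second bound has mean at most $\|\bar U\|/\sqrt{MN}\leq\delta/M$.

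Next, $h(x)/(2\delta)=\langle U-\bar U,\varphi(x)\rangle/(2\delta)$ is a sum of independent centered variables bounded by $1$. Its variance is at most $1/4$, by \eqref{cov}.
Since $\e^u\leq1+u+u^2$ on $[-1,1]$, the third expectation is at most $2\e^{1/4}\leq3$.

Finally, order $\Lambda$ by increasing $\tau_\lambda$.
By Lemma~\ref{lem_one}, the $a_\lambda$ are the partial sums of functions $a^{(k)}$ with $|a^{(k)}|\leq\delta_kw$ and $\sum_k\delta_k=\tau$.
The three quantities are controlled by seminorms of $a$, so their maxima over $\lambda$ are controlled by sums over $k$.
Minkowski's inequality gives the first two bounds, and Jensen's inequality with weights $\delta_k/\tau$ gives the third.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_exp}]
The bound on $h^*$ is contained in Lemma~\ref{lem_mom}.
By \eqref{M}, it remains to bound each term of \eqref{det}, uniformly over the $\lambda$ with $\that_\lambda\in\mathcal C_r$, by a random variable with mean $\lesssim_*\tau^2N/M$.

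For the first two terms this is Lemma~\ref{lem_mom}, since $|\langle\bar U,V\rangle|\leq\tau\sum_iw_i|\langle(I-\Pi_i)\bar U,\varphi_i\rangle|$.
The third term has mean at most $\tau^2N/M$ by \eqref{rank}. The fourth has mean at most $C\tau Nr\leq C\tau^2N/M$.

For the last two terms, we use that $\Delta^2\leq2\rho_1\omega(\Delta)$ where $|\Delta|\leq\rho_1$, and $|\Delta|\leq2\omega(\Delta)$ elsewhere.
We have $P[\psi\Delta]=0$, and $a_\lambda=\tau_\lambda\psi$ where $\iota=0$. Also $\iota w\leq\sqrt Mw^2$. So, by the Cauchy--Schwarz inequality, Lemma~\ref{lem_cal} and \eqref{M},
\[
N|P[a_\lambda\Delta]|\leq2\tau N\,P[\iota w|\Delta|]\lesssim_*\tau N\bigl(\sqrt{\rho_1r}+\sqrt Mr\bigr)\leq\frac{2\tau^2N}M\,.
\]

Pointwise, $-(h\Delta+h^2/2)\leq\min(\Delta^2/2,|h\Delta|)$, which is at most $2\rho_1\omega(\Delta)$ where $|h|\leq\rho_1$.
By \eqref{proj} and Lemma~\ref{lem_path}, $\|\Delta\|_\infty\leq\|\that_\lambda\|\leq\tau N$. The last term of \eqref{det} is thus at most
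\[
2MN\rho_1P[w^2\omega(\Delta)]+MN^2\tau\,P[h^*\un_{h^*>\rho_1}]\,.
\]
The first summand is $\lesssim_*\tau^2N/M$ by Lemma~\ref{lem_cal} and \eqref{M}.
Since $h^*\un_{h^*>\rho_1}\leq4\tau\e^{-\rho_1/(4\tau)}\e^{h^*/(2\tau)}$, the second has mean at most $12MN^2\tau^2/n^2$.
This is at most $12\tau^2N/M$, because $M^2N\leq n_vN\leq n^2$.
\end{proof}

\subsection{Conclusion of the proof}

Let $\theta r_0$ be the remainder in Theorem~\ref{thm_main}, computed with $b_0=1$ and with $b\geq1$ large enough in terms of $\nu$ and $C$. Then $r_0\geq\tau/n_v$.
We bound the series in Lemma~\ref{lem_peel}.

\paragraph{Levels $r=r_j>\tau^2/\rho_1$}
Use \eqref{level} with $\tau^2\leq\rho_1r$. By the choice of $r_0$, the bracket is $\lesssim4^{-j}$, so these levels contribute $\lesssim\theta r_0$.

\paragraph{Levels $r=r_j\leq\tau^2/\rho_1$}
Apply Proposition~\ref{prop_exp} and set $\cX_0=\{h^*\leq8\tau\log n\}$.
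Lemma~\ref{lem_chain} applies with $B=2\sqrt W+16\tau\log n$ and $R=B\vee\tau N$.
Since $R/B\leq N$, we have $v\lesssim(\rho+\nu B)l_n/n_v$. With $p=2$,
\[
\bE\bigl[(Z_r(\cX_0)-\theta r/2)_+\bigr]\lesssim\theta r\,\frac{l_n^2\bigl(\rho^2+\nu^2\bE[W]+\nu^2\tau^2\log^2n\bigr)}{\theta^4n_v^2r^2}\lesssim\theta r\,2^{-3j/2}\,,
\]
where the last step uses $\bE[W]\lesssim_*\sqrt{\rho_1r}/\lambda_m$ and the choice of $r_0$. These terms sum to $\lesssim\theta r_0$.

It remains to account for $\cX_0^c$. By Lemma~\ref{lem_path}, $Z_r\leq Z_r(\cX_0)+2\tau N(P+P_{n_v})\un_{\cX_0^c}$.
By Markov's inequality, $\bP(x\notin\cX_0)\leq3n^{-4}$ for each $x$, so the extra term has mean at most $12\tau N/n^4$.
There are at most $1+\log_2n_v\leq n_v$ such levels, and together they add at most $12\tau/n_v\leq12\theta r_0$. \qed

\section{Proof of Proposition~\ref{prop_sc} and Corollary~\ref{cor}}\label{app_cor}

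\subsection{Proof of Proposition~\ref{prop_sc}}
Fix $x$ and write $s=s(x)$, which is a median of $F_x$. By \eqref{noise},
\[
\ell_x(u)=\int_s^u\bigl(2F_x(v)-1\bigr)\,\mathrm dv\geq a_0|u-s|\bigl(|u-s|\wedge d_0\bigr)\,.
\]
Let $|u-s|\geq|v-s|$. If $|u-s|\leq d_0$, then $(u-v)^2\leq2(u-s)^2+2(v-s)^2\leq\rho[\ell_x(u)+\ell_x(v)]$.
Otherwise, $(u-v)^2\leq2|u-v||u-s|\leq\nu|u-v|\ell_x(u)$.
Both hypotheses follow, because $g$ and $c$ are $1$-Lipschitz. \qed

\subsection{Proof of Corollary~\ref{cor}}
In the second case, $Comp_1(c_0,c_\varepsilon)$ is proved in \cite[Appendix~C.2]{MAL}.
Moreover, $v\mapsto F_x(s(x)+v)-1/2$ is concave on $\bR_+$, vanishes at $0$ and is at least $1/4$ at $\sigma/2$.
By symmetry, \eqref{noise} holds with $a_0=1/(2\sigma)$ and $d_0=\sigma/2$.
In both cases, apply Proposition~\ref{prop_sc} and Theorem~\ref{thm_main}, with $l_n\leq1+\log n$. \qed

\section{Lower bounds: proof of Theorem~\ref{thm_low}}\label{app_low}

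We keep the notation $N=n_t$, $\that_\lambda$, $\tau_\lambda$, $\tau$.
The grid is $\Lambda=\{\lambda_m,\mu,2\mu\}$, where $\mu$ is chosen last, as large as needed. Note that $\|\that_\mu\|_\infty\vee\|\that_{2\mu}\|_\infty\leq1/\mu$.
The space $\cX$ is finite, and $K(x,x')=\langle\Phi(x),\Phi(x')\rangle$ for features $\Phi$ that span a Euclidean space, which we identify with $\cH$.

That covariates absent from the sample can mislead the hold-out was pointed out in \cite{Mai}.
Accordingly, each example has a rare point $x_0$ of probability $p=1/(4n_v)$. The validation sample misses it with probability at least $3/4$.
There is also a point $x_1$, and $N_0,N_1$ are the numbers of training observations at $x_0,x_1$.
Let $\beta_\lambda=\that_\lambda(x_0)$, and let $\widehat\beta$ be the value at $x_0$ of the hold-out predictor.
We bound the risk from below by an affine function of the prediction at $x_0$. A bound on $\bE[\widehat\beta]$ therefore applies to Agghoo, for any $\cT$.

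If $g(\cdot,Y)$ given $X=x$ is a deterministic $1$-Lipschitz function with minimum $0$, then the inequality in $SC_{0,1}$ holds at $x$. We use this without further mention.

\subsection{The term $1/(\lambda_mn_v^2)$}\label{ex1}

Assume that $n_v\leq N/(256A)$. Let $c=g=c_0$, $B=\tau Np/4$ and $\sigma=p/(16A)$.
Take $\cX=\{x_0,x_1\}$, with $\Phi(x_0)=1$, $Y=B$ at $x_0$, and $\Phi(x_1)=\sigma$, $Y=0$ at $x_1$.
Then $\beta_{\lambda_m}$ is the projection of $\tau(N_0-\sigma N_1)$ onto $[0,B]$. It equals $B$ when $N_0\geq Np/2$.
By Chebyshev's inequality, this fails with probability at most $4/(Np)\leq1/(16A)$.
So the oracle risk is at most $\sigma B+pB/(16A)=pB/(8A)$.

When the validation sample misses $x_0$, the smallest $\beta_\lambda$ is selected. Hence $\bE[\widehat\beta]\leq B/4+1/\mu\leq B/2$, and $\bE[\loss{\ag}]\geq pB/2$.
This exceeds $A$ times the oracle risk by at least $3pB/8$, which is of order $1/(\lambda_mn_v^2)$.

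\subsection{Proof of part (a)}

If $n_v\leq\sqrt N$, Section~\ref{ex1} suffices, provided $n_0$ is large. Otherwise, it is enough to obtain the term $1/(\lambda_mn_v\sqrt N)$.
Take $\cX=\{x_0,x_1\}$ and $K\equiv1$, with $Y=0$ at $x_0$ and $Y$ a uniform random sign at $x_1$.
Let $B=\tau\sqrt N/2$, let $\sigma\in(0,1]$, and set
\[
c(u,y)=-\operatorname{sign}(y)\,u\,,\qquad g(u,y)=|u|\un_{y=0}+\sigma(B-u)_+\un_{y\neq0}\,.
\]
Then $\cL_c\equiv0$, so $Comp_1(g,c)$ holds. The estimator $\that_\lambda$ is the constant $\tau_\lambda S$, where $S=\sum_{i\leq N}Y_i$.
The variable $S$ is symmetric, with $\bE[S^2]\geq3N/4$ and $\bE[S^4]\leq3N^2$. The Paley--Zygmund inequality gives $\bP(S\geq\sqrt N/2)\geq1/24$.

If $S\geq\sqrt N/2$ and the validation sample misses $x_0$, then $\widehat\beta\geq B$.
The validation loss is decreasing on $(-\infty,0]$, so $\widehat\beta\geq-1/\mu$ in all cases.
Thus $\bE[\widehat\beta]\geq B/32-1/\mu\geq B/40$, and $\bE[\loss{\ag}]\geq pB/40$, which is of order $1/(\lambda_mn_v\sqrt N)$.
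The oracle risk is at most $\sigma B+1/\mu$, which can be made arbitrarily small. \qed

\subsection{Proof of part (b)}

Let $\gamma,\eta_1\in(0,1)$ be small constants, chosen below in this order and depending only on $A$. Set
\[
\sigma=\frac\gamma{n_v}\,,\qquad B=\eta_1\min\Bigl\{\Bigl(\frac{\rho+\tau}{\lambda_m^2n_v}\Bigr)^{1/3},\ \frac1{\lambda_m\sqrt N}\Bigr\}\,.
\]
Up to constants depending on $A$, $\cR$ equals $1/(\lambda_mn_v^2)+B/n_v$.
If $B<1/(\lambda_mn_v)$, then $n_v\leq\eta_1^{-3/2}\sqrt{2N}$, and Section~\ref{ex1} suffices for $n_0$ large. So we assume
\begin{equation}\label{Blarge}
B\geq\frac1{\lambda_mn_v}=\frac{2\tau N}{n_v}\geq2\tau\,,
\end{equation}
and we have to obtain a term of order $B/n_v$.

\subsubsection{The selection step}

The two examples below have the following properties, where $c_1>0$ and the constants hidden in $\lesssim$ are absolute.
\begin{itemize}
\item[(i)] $\bP(X=x_1)\geq0.49$, $\ \loss0\leq41\sigma B$, and $\ell_{x_0}(u)\geq u$ for all $u$.
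\item[(ii)] $\bE[\max_\lambda(\beta_\lambda)_-]\leq c_1B/4$.
\item[(iii)] There is a $D_{n_t}$-measurable event $E$ of probability at least $c_1$ on which $\beta_{\lambda_m}\geq B$, and on which $f=g\circ\that_{\lambda_m}-g\circ0$ satisfies $f\leq-\sigma B$ at $x_1$ and
\[
P\bigl[f\un_{X\notin\{x_0,x_1\}}\bigr]\lesssim\frac{\lambda_m^2B^4}{\rho+\tau}\,,\qquad P\bigl[f^2\un_{X\notin\{x_0,x_1\}}\bigr]\lesssim\lambda_m^2B^4\,.
\]
\end{itemize}
Let us show that they imply the result. On $E$, let $\Sigma$ be the sum of $f$ over the validation points outside $\{x_0,x_1\}$.
By the definition of $B$ and since $n_v\leq N$, its conditional mean is $\lesssim\eta_1^3B$ and its conditional variance is $\lesssim\eta_1^2B^2$.
For $\eta_1$ small in terms of $\gamma$, we thus have $\Sigma\leq\gamma B/16$ with probability at least $0.9$.
By Chebyshev's inequality and $n_v\geq100$, at least $n_v/8$ validation points fall at $x_1$ with probability at least $0.98$.
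With probability at least $1/2$, both events occur and $x_0$ is missed. Then $n_vP_{n_v}f\leq-\gamma B/16$, so $\lambda_m$ is selected if $\mu$ is large.

It follows that $\bE[\widehat\beta]\geq c_1B/4$, and $\bE[\loss{\ag}]\geq c_1B/(16n_v)$.
The oracle risk is at most $\loss0+1/\mu\leq42\gamma B/n_v$. Taking $\gamma=c_1/(1344A)$ leaves a gap of at least $c_1B/(32n_v)$.

\subsubsection{An example with Vapnik's loss}

Let $c=g=c_\varepsilon$ with $\varepsilon=B$. We say that an observation \emph{has loss} $(u-a)_+$ if $Y=a-\varepsilon$, and $(a-u)_+$ if $Y=a+\varepsilon$.
The true loss is at least this one-sided loss, with equality when $|u-a|\leq2\varepsilon$. Let
\[
y_0=\frac\tau2\,,\qquad\zeta=\frac{y_0}B\,,\qquad\delta=\frac18\wedge\frac\tau\rho\,,\qquad q=\frac{C_2B^2}{\tau^2N}\,,
\]
where $C_2=400(1+C_1)$ and $C_1=8\cdot10^4$. By \eqref{Blarge}, $\zeta\leq1$ and $Nq\geq1$. For $\eta_1$ small, $q\leq4C_2\eta_1^2\leq1/4$.
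Let $e_0,\dots,e_N$ be the canonical basis of $\bR^{N+1}$. With $j$ ranging over $\{1,\dots,N\}$, the distribution is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
Point & Probability & Feature & Loss\\ \hline
$x_0$ & $p$ & $e_0$ & $u_+$\\
$x_1$ & $3/4-p-q$ & $\sigma e_0$ & $(\sigma B-u)_+$\\
flat point $j$ & $1/(4N)$ & $e_j-\zeta e_0$ & $u_+$\\
noisy point $j$ & $q/N$ & $e_j$ & $(y_0-u)_+$ with probability $1/2-\delta$, else $u_+$
\end{tabular}
\end{center}
An observation with loss $(y_0-u)_+$ at a noisy point is called an \emph{outlier}.

At a noisy point $x$, the conditional risk is minimal at $0$, with $\ell_x(u)\geq2\delta|u|$ for all $u$ and $\ell_x(u)\geq|u|/4$ for $|u|\geq2y_0$.
If $|u-v|\leq4y_0$, the first bound gives $(u-v)^2\leq(\rho\vee4|u-v|)[\ell_x(u)+\ell_x(v)]$.
Otherwise, the second gives $(u-v)^2\leq8|u-v|[\ell_x(u)+\ell_x(v)]$. So $SC_{\rho,8}$ holds. Property (i) is clear.

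Write $t=\beta e_0+\sum_jt_je_j$. Projecting $\beta$ onto $[0,B]$ and each $t_j$ onto $[0,y_0]$ increases neither the norm nor any one-sided loss; for flat points, this uses $\zeta B=y_0$.
On that box the true and one-sided losses agree. So $\that_\lambda$ lies in the box, which gives (ii).
Likewise, $t_j=0$ unless there is a training outlier with index $j$.

Call $j$ \emph{good} if exactly two training observations have index $j$, one outlier and one flat point.
Let $k$ be the number of good indices and $O\geq k$ the number of training outliers. Then
\[
\bE[k]\geq N\cdot N(N-1)\frac{3q}{8N}\frac1{4N}\Bigl(1-\frac1{2N}\Bigr)^{N-2}\geq\frac{Nq}{50}\,,\qquad\bE[k^2]\leq\bE[O^2]\leq2(Nq)^2\,.
\]
By the Paley--Zygmund inequality, $\bP(k\geq Nq/100)\geq5\cdot10^{-5}=4/C_1$. By Markov's inequality, the event
\[
E=\{k\geq Nq/100,\ N_0\leq C_1N/n_v,\ O\leq C_1Nq\}
\]
has probability at least $c_1=2/C_1$.

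On $E$ we have $\beta_{\lambda_m}=B$. Indeed, suppose that $\beta<B$ at the minimum of $\frac12\|t\|^2+\tau\sum_ic(t(X_i),Y_i)$.
Increase $\beta$ at unit speed, and increase $t_j$ at speed $\zeta$ for each good $j$ with $t_j<y_0$.
For such a $j$, the flat loss is unchanged, the outlier lowers the objective at rate $\tau\zeta$, and the norm raises it at rate at most $y_0\zeta=\tau\zeta/2$.
For a good $j$ with $t_j=y_0$, the flat point lowers the objective at rate $\tau\zeta$. No other loss increases, except at $x_0$.
By \eqref{Blarge}, the derivative of the objective is therefore at most
\[
\beta+\tau N_0-\frac{k\tau\zeta}2<B+\frac{C_1B}2-\frac{C_2B}{400}<0\,,
\]
a contradiction.

Consequently, on $E$, $f=-\sigma B$ at $x_1$, and $f=0$ at every flat point because $t_j\leq y_0=\zeta B$.
At noisy point $j$, $f=\pm t_j$ with mean $2\delta t_j$. The noisy points with $t_j\neq0$ have total probability at most $qO/N\leq C_1q^2$.
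The two moments in (iii) are thus at most $2C_1q^2\delta y_0$ and $C_1q^2y_0^2$.
Since $qy_0=C_2\lambda_mB^2$ and $\delta/y_0\leq4/(\rho+\tau)$, property (iii) holds.

\subsubsection{An example in median regression}

Assume now that $\rho\lambda_mN\geq4$, that is, $\rho\geq8\tau$. Let $c=g=c_0$ and $\zeta=40B/(\tau N)$.
For $\eta_1$ small, $\zeta\leq1$ and $41\zeta B\leq\tau/100$, because $\zeta B=80\lambda_mB^2\leq160\eta_1^2\tau$.
Let $J$ be a very large integer. With $j$ ranging over $\{1,\dots,J\}$, the distribution is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
Point & Probability & Feature & Response $Y$\\ \hline
$x_0$ & $p$ & $e_0$ & $0$\\
$x_1$ & $1/2-p$ & $\sigma e_0$ & $41\sigma B$\\
bulk point $j$ & $1/(2J)$ & $e_j+\zeta e_0$ & $0$ with probability $1/2$, else uniform on $[0,\rho/4]$
\end{tabular}
\end{center}
At a bulk point $x$, \eqref{noise} holds with $s(x)=0$, $a_0=2/\rho$ and $d_0=\rho/4$, and $\ell_x(u)=2u^2/\rho$ on $[0,\rho/4]$.
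By Proposition~\ref{prop_sc}, $SC_{\rho,4}$ holds. Property (i) is clear.

The probability that two of the $n$ observations share a bulk index is at most $n^2/J$, and all predictors are bounded by $1/\lambda_m$.
For $J$ large, this event therefore has a negligible effect on (ii) and (iii).
When the indices are distinct, minimizing over each $t_j$ leaves a convex function of $\beta$. For $\lambda=\lambda_m$, its derivative is
\[
\beta-\zeta\sum_{i\text{ bulk}}[Y_i-\zeta\beta]_\tau+\tau N_0\operatorname{sign}(\beta)+\tau\sigma N_1\operatorname{sign}(\beta-41B)\,,
\]
where $[\cdot]_\tau$ is the projection onto $[-\tau,\tau]$.
It is negative for $\beta<0$, and the same holds for every $\lambda$, which gives (ii).
It is positive for $\beta>\tau N(\zeta+\sigma)$, so $\beta_{\lambda_m}\leq41B$ by \eqref{Blarge}.

Let $E$ be the event that the training indices are distinct, $N_0\leq N/n_v$, and at least $N/10$ training observations are bulk points with $Y_i\geq\tau$.
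Each observation is of the latter kind with probability at least $1/8$, so $\bP(E)\geq c_1=1/2$ for $n_0$ and $J$ large.
On $E$, the derivative at $\beta=B$ is at most
\[
B+\frac B2-\zeta\tau N\Bigl(\frac{0.99}{10}-\frac1{100}\Bigr)<0\,.
\]
Hence $B\leq\beta_{\lambda_m}\leq41B$, and $f=-\sigma\beta_{\lambda_m}\leq-\sigma B$ at $x_1$.
At a bulk point absent from the training sample, the prediction is $u=\zeta\beta_{\lambda_m}\lesssim\lambda_mB^2$, and $u\in[0,\rho/4]$.
There $|f|\leq u$ and $f$ has conditional mean $2u^2/\rho$. This proves (iii) and completes the proof of Theorem~\ref{thm_low}. \qed

\begin{thebibliography}{99}

\bibitem{AC}
S.~Arlot and A.~Celisse.
A survey of cross-validation procedures for model selection.
\emph{Statistics Surveys}, 4:40--79, 2010.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
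Oxford University Press, 2013.

\bibitem{BKZ}
O.~Bousquet, Y.~Klochkov and N.~Zhivotovskiy.
Sharper bounds for uniformly stable algorithms.
In \emph{Conference on Learning Theory}, PMLR 125:610--626, 2020.

\bibitem{ES}
M.~Eberts and I.~Steinwart.
Optimal regression rates for SVMs using Gaussian kernels.
\emph{Electronic Journal of Statistics}, 7:1--42, 2013.

\bibitem{EK}
N.~El Karoui.
Asymptotic behavior of unregularized and ridge-regularized high-dimensional robust regression estimators: rigorous results.
arXiv:1311.2445, 2013.

\bibitem{FV}
V.~Feldman and J.~Vondr\'ak.
Generalization bounds for uniformly stable algorithms.
In \emph{Advances in Neural Information Processing Systems 31}, 2018.

\bibitem{GKKW}
L.~Gy\"orfi, M.~Kohler, A.~Krzy\.zak and H.~Walk.
\emph{A Distribution-Free Theory of Nonparametric Regression}.
Springer, 2002.

\bibitem{Mai}
G.~Maillard.
Aggregated hold out for sparse linear regression with a robust loss function.
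arXiv:2002.11553, 2020.

\bibitem{MAL}
G.~Maillard, S.~Arlot and M.~Lerasle.
Aggregated hold-out.
\emph{Journal of Machine Learning Research}, 22(20):1--55, 2021. arXiv:1909.04890.

\bibitem{Mas}
P.~Massart.
\emph{Concentration Inequalities and Model Selection}.
Lecture Notes in Mathematics 1896, Springer, 2007.

\bibitem{SC}
I.~Steinwart and A.~Christmann.
\emph{Support Vector Machines}.
Springer, 2008.

\end{thebibliography}

\end{document}
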